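\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\MV}{\mathsf{MV}}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\MM}{MM}

\title{Kronecker Product Regression\\ at the Cost of Matrix-Vector Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem $\min_x\|(A_1\otimes\cdots\otimes A_q)x-b\|_p$, where $A_i\in\R^{n_i\times d_i}$. Let $d=\prod_i d_i$ and $D=\max_i d_i$. Diao, Jayaram, Song, Sun, and Woodruff (NeurIPS, 2019) computed $(1+\eps)$-approximations for $p\in[1,2]$ in time $\wt O(\sum_i\nnz(A_i)+\poly(d/\eps))$, plus $\wt O(\nnz(b))$ when $p<2$. Later work removed the $\nnz(b)$ term. For $p=2$ it also lowered the polynomial, though not below $d^{3/2}/\eps$.

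For every fixed $p\ge1$ and $q$, we obtain the running time
\[
\wt O\Big(\sum_i\nnz(A_i)+D^\omega+D\cdot Q\Big).
\]
Here $Q$ is $d/\eps^2$ for $p=1$, $d/\eps$ for $1<p\le2$, and $d^{p/2}/\eps^{p-1}$ for $p>2$. Every algorithm must read $\Omega(Q)$ entries of $b$, and $O(D)$ is the cost per entry of a classical Kronecker matrix-vector product. For unbounded $q$, the same bound holds when $p\ge2$, and it holds up to a factor $d^{o(1)}$ when $p<2$.
\end{abstract}

\section{Introduction}

An instance of Kronecker product regression consists of factors $A_i\in\R^{n_i\times d_i}$ for $i\in[q]$, and random access to a vector $b\in\R^n$, where $n=\prod_i n_i$. Write $A=A_1\otimes\cdots\otimes A_q$, $d=\prod_i d_i$ and $D=\max_i d_i$. The task is to find $\wh x\in\R^d$ with
\begin{equation}\label{eq:goal}
\|A\wh x-b\|_p\le(1+\eps)\min_x\|Ax-b\|_p .
\end{equation}
The problem arises when data on a grid is fitted in a tensor product basis, and when the core of a Tucker decomposition is updated.

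Diao, Song, Sun, and Woodruff \cite{dssw18} showed how to solve it without forming $A$. Diao, Jayaram, Song, Sun, and Woodruff \cite{djssw19} then reached input sparsity time. Their bound is $\wt O(\sum_i\nnz(A_i)+\poly(d/\eps))$ for $p=2$. For $1\le p<2$ and constant $q$, it has an extra term $\wt O(\nnz(b))$. Since $d$ is a product of $q$ dimensions, the $\poly(d/\eps)$ term can easily dominate.

\paragraph{Least Squares.}
Let $\MM(a,b,c)$ be the cost of multiplying an $a\times b$ matrix by a $b\times c$ matrix, and let $\omega$ be an exponent with $\MM(a,a,a)=O(a^\omega)$. The best bound we know of for $p=2$ is due to Fahrbach, Fu, and Ghadiri \cite[Theorem 1.1]{ffg22}:
\begin{equation}\label{eq:ffg}
\wt O\Big(\sum_i\big(\nnz(A_i)+d_i^\omega q^2\eps^{-2}\big)+\min_{I\subseteq[q]}\MM\big(d_I,\,d/\eps,\,d/d_I\big)\Big),\qquad d_I=\prod_{i\in I}d_i .
\end{equation}
They evaluate the last term as $d^{1.626}/\eps$ for balanced factors. It is at least $\max\{\sqrt d,D\}\,d/\eps$ for any multiplication algorithm, because one of the two matrices has that many entries. They also note that sampling each factor separately gives a problem of size linear in $d$, at the price of a factor $\eps^{-q}$.

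\paragraph{Other Norms.}
Work on active regression \cite{cp19,cd21,ppp21,mmwy22,wy23} has determined how many entries of $b$ must be read. Up to logarithmic factors, the answer is
\[
Q=\begin{cases} d/\eps^2 & p=1,\\ d/\eps & 1<p\le 2,\\ d^{p/2}/\eps^{p-1} & p>2.\end{cases}
\]
Musco, Musco, Woodruff, and Yasuda \cite[Theorem 1.6]{mmwy22} used this approach to remove $\nnz(b)$ from the bound of \cite{djssw19}, for every $p\ge 1$ and constant $q$. Their remaining term is again $\poly(d/\eps)$. The sampled rows do not form a Kronecker product, and writing them down already takes $\Omega(dQ)$ time.

By comparison, a Kronecker product of square factors can be applied to a vector in $O(qD)$ operations per entry. This raises the question of whether regression can be solved at that price per entry read.

\subsection{Our Contributions}

We show that it can. Throughout, $p$ is fixed and $\eps,\delta\in(0,1)$. We count exact real operations, including powers and logarithms. The notation $\wt O$ hides factors polynomial in $q$ and $\log(n/(\eps\delta))$, of degree depending only on $p$. Let $\MV=\sum_i\MM(d_i,d_i,d/d_i)\le O(qdD)$ be the cost of one Kronecker matrix-vector product with square factors.

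\begin{theorem}[Kronecker product $\ell_p$ regression]\label{thm:main}
For every $p\ge1$ and every $q$, there is an algorithm whose output satisfies \eqref{eq:goal} with probability $1-\delta$. It reads $\wt O(\Gamma Q)$ entries of $b$ and runs in time
\[
\wt O\Big(\sum_i\nnz(A_i)+\Gamma\cdot(D^\omega+DQ)\Big),\qquad
\Gamma=\min\Big\{(\log d)^{O(q)},\ e^{O(\sqrt{\log d\log\log d})}\Big\}.
\]
For $p\ge2$, the term $DQ$ can be replaced by $\MV\cdot Q/d$.
\end{theorem}

The overhead $\Gamma$ is polylogarithmic for constant $q$, and is always $d^{o(1)}$. For $p\ge2$ we can remove it.

\begin{theorem}[No overhead for $p\ge2$]\label{thm:tree}
For every $p\ge2$ and every $q$, there is an algorithm whose output satisfies \eqref{eq:goal} with probability $1-\delta$. It reads $\wt O(Q)$ entries of $b$ and runs in time $\wt O(\sum_i\nnz(A_i)+D^\omega+DQ)$.
\end{theorem}

For $p=2$, the bound of Theorem~\ref{thm:tree} never exceeds \eqref{eq:ffg}. With $q\ge 2$ factors of equal width, its last term is $d^{1+1/q}/\eps$. For two such factors, Theorem~\ref{thm:main} gives $d^{\omega/2}/\eps$. For $p=1$ and $q\ge2$ factors of equal width, the polynomial of \cite{djssw19,mmwy22} becomes $\Gamma d^{1+1/q}/\eps^2$.

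Section~\ref{sec:lower} checks that the known $\Omega(Q)$ lower bounds hold for Kronecker instances with any prescribed $d_1,\dots,d_q$, for fixed $q$. So when $p\le2$ and $D=d^{o(1)}$, Theorem~\ref{thm:main} is optimal up to logarithms and a factor $d^{o(1)}$. We do not settle two points for $p<2$: whether $\Gamma$ can be removed when $q$ grows, and whether fast matrix multiplication can lower $D$ to $\MV/d$.

\paragraph{Techniques.}
We run a stochastic gradient method in which each minibatch is a product of small Lewis weight samples. Such a batch has about $d$ points and keeps the Kronecker structure. It only needs constant accuracy in each factor, so no $\eps^{-q}$ appears.

The main difficulty is $p<2$. There the norm $\|Ax\|_p$ can be a factor $d^{1/p-1/2}$ from every Euclidean norm, and Euclidean steps lose a power of $d$. We use mirror descent with a regularizer adapted to $\|Ax\|_p$. Each step is then itself an $\ell_p$-type problem in dimension $d$. To solve it, we observe that a tensor lies in the column span of a Kronecker product exactly when each of its axis-parallel lines lies in the span of the corresponding factor. These constraints are both \emph{sparse} and \emph{well conditioned}. Once they are moved into the regularizer, greedy coordinate descent carries out a step with nearly linearly many cheap updates.

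Several ingredients are borrowed. The product structure of leverage scores and the tensorization of norm inequalities are from \cite{djssw19}, and the extension to Lewis weights is used in \cite{mmwy22}. Durfee, Lai, and Sawlani \cite{dls18} combined Lewis weights with Euclidean stochastic gradient descent. Line constraints are the usual parity checks of product codes (see \cite{bs06}). We use dual averaging \cite{nes09}, with mirror maps for heavy-tailed noise as in \cite{vyb22}, and a median-of-means tournament as in \cite{lm20}. Our analysis of greedy coordinate descent follows Nutini et al.\ \cite{nsl15}.

\section{Preliminaries}

\paragraph{Notation.}
The letter $C$ denotes constants that depend only on $p$. Put $s=\max\{p,2\}$ and $t=\min\{p,2\}$. Let $p'$ and $s'$ be the conjugate exponents of $p$ and $s$, with $1/p'=0$ for $p=1$. Put $\nu=2$ if $p=1$ and $\nu=s-1$ otherwise, so that $Q=d^{s/2}\eps^{-\nu}$. For a distribution $\pi$ on indices, let $\|v\|_{L_r(\pi)}=(\E_{j\sim\pi}|v_j|^r)^{1/r}$. We identify a list of indices with the uniform distribution on it.

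We assume that each $A_i$ has full column rank and no zero rows. A column basis can be found in $\wt O(\nnz(A_i)+d_i^\omega)$ time \cite{ckl13}, and zero rows only add a constant to the objective. Let $f(x)=\|Ax-b\|_p^p$, with minimizer $x^*$ and minimum $f^*$. Define
\[
F(x)=f(x)-f^*,\qquad \Delta(x)=F(x)+\eps f^*,\qquad\text{so that}\quad \eps f(x)\le\Delta(x)\le f(x).
\]
After rescaling $\eps$, it suffices to find $x$ with $\Delta(x)\le5\eps f^*$.

\paragraph{Lewis Weights.}
The $\ell_t$ Lewis weights of a matrix $M$ are the unique vector $w$ that equals the leverage scores of $\diag(w)^{1/2-1/t}M$. For $t=2$ they are the leverage scores of $M$. Since $t\le2$, they satisfy $|(My)_j|^t\le w_j\|My\|_t^t$ for all $y$ (see \cite{mmwy22}).

\begin{fact}\label{fact:weights}
In time $\wt O(\nnz(A_i)+d_i^\omega)$ one can compute, with probability $1-\delta/(4q)$, a positive probability vector $\mu_i$ such that the $\ell_t$ Lewis weights of $\diag(\mu_i)^{1/t-1/p}A_i$ are entrywise at most $(1+1/q)d_i\mu_i$.
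\end{fact}

For $p<2$ this is the iteration of Cohen and Peng \cite[Section 3]{cp15}. For $p\ge2$ it is Lee's one-sided approximation \cite[Theorem 5.3.4]{lee16}, as restated in \cite{ags24}. Both need $\wt O(1)$ leverage score computations to accuracy $\Theta(1/q)$, which \cite{clm15} provides. We condition on success for all $i$.

\begin{fact}[{\cite[Theorem 7.1]{cp15}}; matrix Chernoff for $t=2$]\label{fact:embed}
Let $M$ have $k$ columns and $\ell_t$ Lewis weights at most $ek\mu$, for a distribution $\mu$. Draw $m=\lceil Ck\log^3(2k)\rceil$ rows independently from $\mu$, scaling row $j$ by $(m\mu_j)^{-1/t}$. With probability at least $1/2$, the sample preserves $\|My\|_t$ within a factor of $2$ for all $y$.
\end{fact}

Let $\mu=\bigotimes_i\mu_i$, $U=\diag(\mu)^{-1/p}A$ and $\beta=\diag(\mu)^{-1/p}b$, and let $u_j$ be the $j$-th row of $U$. Then $f(x)=\|Ux-\beta\|_{L_p(\mu)}^p$. We measure distances in the norm
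\[
\|y\|=\|Uy\|_{L_t(\mu)}\le\|Ay\|_p ,
\]
and write $\|\cdot\|_*$ for its dual. Leverage scores multiply under Kronecker products, and hence so do Lewis weights. The $\ell_t$ Lewis weights of $\diag(\mu)^{1/t-1/p}A$ are therefore at most $ed\mu$, which gives
\begin{equation}\label{eq:sup}
\|Uy\|_\infty^t\le ed\,\|y\|^t .
\end{equation}
The same definitions and bounds apply to the product of any subset of the factors.

\paragraph{Blocks and Grids.}
Partition the factors into $L$ \emph{blocks}. Let $U_l$ be the rescaled Kronecker product of block $l$, and let $D_l$ be its number of columns. After permuting modes, $U=\bigotimes_lU_l$. A \emph{random grid} is a product $S=S_1\times\cdots\times S_L$, where $S_l$ is a list of $m_l=\lceil CD_l\log^3(2D_l)\rceil$ independent row indices drawn from the distribution of block $l$. Each of its $m=\prod_l m_l$ points has law $\mu$. The rows of $U$ indexed by $S$ form a Kronecker product $V=\bigotimes_lV_l$.

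Norm inequalities tensorize:
\begin{equation}\label{eq:tensor}
\|U_ly\|_{L_r(\pi_l)}\le c_l\|U_ly\|_{L_r(\pi_l')}\ \ \forall l,y
\quad\Longrightarrow\quad
\|Uy\|_{L_r(\otimes\pi_l)}\le\Big(\prod_l c_l\Big)\|Uy\|_{L_r(\otimes\pi'_l)}\ \ \forall y.
\end{equation}
Indeed, fixing all indices of $Uy$ but the $l$-th leaves a vector in the column span of $U_l$, so the measures can be exchanged one at a time.

On $\R^m$ we use the normalized norms $|z|_r=(\frac1m\sum_j|z_j|^r)^{1/r}$ and the inner product $\langle z,z'\rangle=\frac1m\sum_jz_jz_j'$. A grid is \emph{$\lambda$-good} if $\lambda^{-1}\|y\|\le|Vy|_t\le\lambda\|y\|$ for all $y$. By Fact~\ref{fact:embed} and \eqref{eq:tensor}, a random grid is $2^L$-good with probability at least $2^{-L}$.

\paragraph{Growth of the Objective.}
The exponent $\nu$ enters through the following lemma.

\begin{lemma}\label{lem:growth}
If $f(x')\le f(x)$, then $\|x-x'\|\,f(x)^{1/p'}\le C\eps^{-\nu/s}\Delta(x)$.
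\end{lemma}
\begin{proof}
For $p=1$ we have $\|x-x'\|\le2f(x)\le2\Delta(x)/\eps$. For $p>1$, the inequalities of Clarkson ($p\ge2$) and of Ball, Carlen, and Lieb \cite{bcl94} ($p\le2$) state that
\[
\tfrac12(\|v\|_p^s+\|w\|_p^s)\ge\big\|\tfrac{v+w}2\big\|_p^s+(t-1)\big\|\tfrac{v-w}2\big\|_p^s .
\]
Take $v=Ax-b$ and $w=Ax^*-b$. The midpoint costs at least $f^*$, so
\[
\|x-x^*\|^s\le C\big(f(x)^{s/p}-(f^*)^{s/p}\big)\le CF(x)f(x)^{s/p-1}.
\]
The right side is nondecreasing in $f(x)$, so it also bounds $\|x'-x^*\|^s$. Hence
\[
\|x-x'\|f(x)^{1/p'}\le CF(x)^{1/s}f(x)^{1/s'}\le C\eps^{-1/s'}\Delta(x),
\]
and $1/s'=\nu/s$.
\end{proof}

\section{Kronecker Product $\ell_p$ Regression}

Algorithm~\ref{alg:main} starts from a crude solution and halves $\Delta$ in each round. We state the three lemmas it relies on and deduce Theorem~\ref{thm:main}. The lemmas are proved in the subsections that follow.

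For a random grid $S$, define the sampled objective and a subgradient of it by
\[
f_S(x)=\|Ux-\beta\|_{L_p(S)}^p,\qquad g_S(x)=p\,\E_{j\sim S}[\rho_ju_j],
\]
where $\rho_j=|u_j^\top x-\beta_j|^{p-1}\sign(u_j^\top x-\beta_j)$.

\begin{lemma}[Grid gradients]\label{lem:oracle}
For every $x$ we have $\E f_S(x)=f(x)$, $\E g_S(x)\in\partial f(x)$, and
\[
\E\|g_S(x)\|_*^{s'}\le G^{s'}f(x)^{s'/p'},\qquad\text{where } G=C^Ld^{1/2-1/s}.
\]
\end{lemma}

Put $H=C_1G\eps^{-\nu/s}$ for a sufficiently large constant $C_1$. Let $\wh f$ be the average of $\lceil H^s\rceil$ independent copies of $f_S$.

\begin{lemma}[Comparison]\label{lem:compare}
(a) If $f(x')\le f(x)$, then with probability at least $9/10$, the difference $\wh f(x)-\wh f(x')$ is within $\Delta(x)/10$ of $f(x)-f(x')$.

(b) There is a procedure \textsc{Select} that takes $k$ points and evaluates $O(\log(2k/\delta'))$ copies of $\wh f$ at each. With probability $1-\delta'$, it returns a point whose value of $\Delta$ is at most $5/4$ times the smallest.
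\end{lemma}

\begin{lemma}[Descent]\label{lem:descent}
Let $h\ge0$ be convex on $\R^d$, with $h(y^*)=0$ for some $\|y^*\|\le1$. Suppose that an oracle, queried at $y$, returns a fresh random vector $\gamma$ with
\[
\E\gamma\in\partial h(y),\qquad \E\|\gamma\|_*^{s'}\le H^{s'}(1+h(y)).
\]
Given a $\lambda$-good grid $V$, a procedure \textsc{Descend} finds $\bar y$ with $h(\bar y)\le1/10$ with probability at least $3/5$.

It computes the matrices $V_l^+$ and $V_lV_l^+$ and then makes $\poly(\lambda,\log 2m)H^s$ iterations. Each iteration makes one oracle call and applies $V^+$ and its transpose. It uses $O(m)$ further operations if $p\ge2$, and $\poly(\lambda,L,\log(2mH))\,m\sum_lm_l$ if $p<2$.
\end{lemma}

\begin{algorithm}[t]
\caption{Kronecker product $\ell_p$ regression. Here $J=2^L\cdot\wt O(1)$ and $\lambda=2^L$. A trial is discarded if its matrix $V$ has rank less than $d$ or if $\wh f(x)=0$.}\label{alg:main}
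\begin{algorithmic}[1]
\State Compute $\mu_1,\dots,\mu_q$. \Comment{Fact~\ref{fact:weights}}
\State Draw $J$ random grids $S$, and let $X$ be the set of their least squares solutions $V^+\beta_S$.
\State $x\gets\textsc{Select}(X)$ \Comment{Lemma~\ref{lem:compare}}
\For{$O(\log(2^Lm/\eps))$ rounds}
\State $X\gets\{x\}$
\For{$J$ independent trials}
\State Draw $\wh f$. Pick $\alpha,\chi$ at random among the powers of two in $[\eps\wh f(x)/20,\ 4\wh f(x)/\eps]$.
\State $R\gets(H/G)\,\chi\,\alpha^{-1/p'}$. Draw a random grid $V$.
\State Run \textsc{Descend} on $V$ with the oracle $y\mapsto(R/\chi)\,g_S(x+Ry)$. \Comment{Lemma~\ref{lem:descent}}
\State Add $x+R\bar y$ to $X$.
\EndFor
\State $x\gets\textsc{Select}(X)$
\EndFor
\State \Return $x$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We choose $J$ and $\delta'$ so that all the calls to \textsc{Select} succeed, and each batch of $J$ trials contains a successful one, with total failure probability at most $\delta/2$.

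\paragraph{The starting point.}
By Markov's inequality, with probability at least $2^{-L-1}$ a grid is $2^L$-good and also has $f_S(x^*)\le2^{L+1}f^*$. For such a grid let $x=V^+\beta_S$. Then $V(x-x^*)$ is an orthogonal projection of $\beta_S-Vx^*$, so
\[
\|x-x^*\|\le2^L|\beta_S-Vx^*|_2\le2^L\big(mf_S(x^*)\big)^{1/p}.
\]
By \eqref{eq:sup}, $\|A(x-x^*)\|_p\le ed\|x-x^*\|$. The first selected point therefore has $\Delta\le(2^Lm)^{O(1)}f^*$.

\paragraph{One round.}
Let $x$ be the current point, and put $f_0=f(x)$ and $\Delta_0=\Delta(x)$. We claim that the next point has
\[
\Delta\le\max\{\Delta_0/2,\ 5\eps f^*\}.
\]
This claim proves correctness. If $\Delta_0\le4\eps f^*$, it holds because $x\in X$. So assume $\Delta_0>4\eps f^*$, which gives $F(x)\ge\frac34\Delta_0$.

By Lemma~\ref{lem:compare}(a) with $x'=x^*$ and Markov's inequality, with probability at least $4/5$,
\[
\Delta_0/2\le\wh f(x)-\wh f(x^*)\le\wh f(x)\le10f_0 .
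\]
Since $\eps f_0\le\Delta_0\le f_0$, both $f_0$ and $\Delta_0$ then lie in $[\eps\wh f(x)/10,\,2\wh f(x)/\eps]$. So with probability $\Omega(2^{-L}/\log^2(2/\eps))$, a trial has
\[
f_0\le\alpha\le2f_0,\qquad \Delta_0/2\le\chi\le\Delta_0,\qquad V\text{ is $2^L$-good}.
\]

Fix such a trial and let $h(y)=F(x+Ry)/\chi$. Lemma~\ref{lem:growth} gives $\|x^*-x\|\le R$ when $C_1$ is large. By Lemma~\ref{lem:oracle}, the oracle's output has mean in $\partial h(y)$ and satisfies
\[
\E\|\gamma\|_*^{s'}\le H^{s'}\Big(\frac{f^*+\chi h(y)}{\alpha}\Big)^{s'/p'}\le H^{s'}(1+h(y)).
\]
Here we used $f^*,\chi\le\alpha$ and $s'\le p'$. By Lemma~\ref{lem:descent}, with probability $3/5$ the new candidate has $F\le\Delta_0/10$, and hence $\Delta\le0.35\Delta_0$. After selection $\Delta\le\Delta_0/2$, as claimed.

\paragraph{Running time.}
Let $O^*$ hide the same factors as $\wt O$, together with $(\log 4d)^{O(L)}$. Put $\bar D=\max_lD_l$. We have $m=O^*(d)$ and $H^s=O^*(Q/d)$. In total, the algorithm evaluates $f_S$ or $g_S$ on $O^*(Q/d)$ grids, and so reads $O^*(Q)$ entries of $b$.

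We apply $V$, $V^+$ and their transposes one mode at a time. Cutting each mode product into pieces bounds the cost by
\[
O^*\Big(\sum_l\MM(D_l,D_l,d/D_l)\Big)\le O^*(d\bar D).
\]
This also covers the cost of forming the $V_l$. For $p<2$, an iteration of \textsc{Descend} takes $O^*(d\bar D)$ more operations. Pseudoinverses are needed for only $O^*(1)$ grids, and cost $O^*(\bar D^\omega)$. After line 1, the total is $O^*(\bar D^\omega+\bar DQ)$. For $p\ge2$, the term $\bar DQ$ improves to $(Q/d)\sum_l\MM(D_l,D_l,d/D_l)$.

It remains to choose the blocks. One block per factor gives $\Gamma=(\log d)^{O(q)}$. Alternatively, let $\tau=e^{\sqrt{\log d\log\log d}}$. Keep each factor with $d_i\ge\tau$ as its own block. Merge the others greedily into blocks of width in $[\tau,\tau^2)$, with at most one narrower block left over. Then $L\le1+\log d/\log\tau$, so $(\log4d)^{O(L)}=\tau^{O(1)}$. Merged blocks have width less than $\tau^2$, so $\Gamma=\tau^{O(1)}$.
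\end{proof}

\subsection{Gradients From a Random Grid}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
The first two claims hold because each grid point has law $\mu$. For the third, let $\kappa_l\ge1$ be the least number such that $\|U_ly\|_{L_t(S_l)}\le\kappa_l\|y\|$ for all $y$. We first show, by a standard stopping argument, that $\kappa_l$ has bounded moments even when one point of $S_l$ is fixed.

For a list $I$ of indices, put $Z(I)=\sup_{\|y\|=1}\sum_{j\in I}|(U_ly)_j|^t$. This quantity is monotone and subadditive in $I$. By \eqref{eq:sup}, a single point has $Z\le eD_l\le m_l$. By Fact~\ref{fact:embed}, a fresh list of at most $m_l$ points has $Z>4m_l$ with probability at most $1/2$.

Set the fixed point aside and scan the others, ending a segment as soon as its value of $Z$ exceeds $4m_l$. Every segment has $Z\le5m_l$. The number $Y$ of completed segments satisfies $\Pr[Y\ge k]\le2^{-k}$, and $\kappa_l^t\le1+5(Y+1)$. So each moment of $\kappa_l$ is bounded by a constant, whatever the fixed point is.

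Let $\kappa=\prod_l\kappa_l$. By \eqref{eq:tensor}, $\|Uy\|_{L_t(S)}\le\kappa\|y\|$. For $p>2$ we also use \eqref{eq:sup} and the inequality $\|v\|_{L_p}\le\|v\|_\infty^{1-2/p}\|v\|_{L_2}^{2/p}$. In all cases we get $\|Uy\|_{L_p(S)}\le C\kappa d^{1/2-1/s}\|y\|$. H\"older's inequality now gives
\[
\|g_S(x)\|_*\le Cd^{1/2-1/s}\,\kappa\,\|\rho\|_{L_{p'}(S)} .
\]
If $p=1$, then $|\rho_j|\le1$ and $\E\kappa^2\le C^L$, and we are done. If $p>1$, let $j$ be the first point of the grid. Given $j$, the $\kappa_l$ are independent. By symmetry,
\[
\E\big[\kappa^{p'}\|\rho\|_{L_{p'}(S)}^{p'}\big]=\E\big[|\rho_j|^{p'}\,\E[\kappa^{p'}\mid j]\big]\le C^L\,\E|\rho_j|^{p'}=C^Lf(x).
\]
Since $s'\le p'$, Jensen's inequality completes the proof.
\end{proof}

\subsection{Comparing Candidate Solutions}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
(a) Write
\[
f_S(x)-f_S(x')=\int_0^1g_S\big(x'+\sigma(x-x')\big)^\top(x-x')\,d\sigma .
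\]
Along this segment $f\le f(x)$. By Minkowski's inequality and Lemmas~\ref{lem:oracle} and~\ref{lem:growth}, this random variable has $L_{s'}$ norm at most
\[
Gf(x)^{1/p'}\|x-x'\|\le CG\eps^{-\nu/s}\Delta(x).
\]
Independent centered variables satisfy $\E|\sum_kY_k|^{s'}\le2\sum_k\E|Y_k|^{s'}$, because $1\le s'\le2$ \cite{be65}. Averaging $\lceil H^s\rceil$ copies therefore leaves an error whose $L_{s'}$ norm is at most $CH^{-1}G\eps^{-\nu/s}\Delta(x)=(C/C_1)\Delta(x)$. Now apply Markov's inequality.

(b) Call the points $x_1,\dots,x_k$, and put $\Delta_i=\Delta(x_i)$. Let $e_{ij}$ be the median of $\wh f(x_i)-\wh f(x_j)$ over the copies of $\wh f$. By (a) and a Chernoff bound, with probability $1-\delta'$ every pair satisfies
\[
|e_{ij}-(\Delta_i-\Delta_j)|\le\max\{\Delta_i,\Delta_j\}/10 .
\]
Return the point $x_i$ that minimizes $\max_je_{ij}$. If $x_o$ is the best point, then $e_{oj}\le\Delta_o-0.9\Delta_j\le0.1\Delta_o$ for all $j$. Hence $0.9\Delta_i-\Delta_o\le e_{io}\le0.1\Delta_o$, and so $\Delta_i\le\frac54\Delta_o$.
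\end{proof}

\subsection{A Sparse Regularizer for $1\le p<2$}

In this subsection $p<2$, and $V$ is a $\lambda$-good grid. We represent $y\in\R^d$ by a tensor $z\in\R^m$ with $V^+z=y$. We do not require $z$ to lie in the column span of $V$. Instead we penalize its distance from that span, one line at a time. Define
\[
P_l=I\otimes\cdots\otimes V_lV_l^+\otimes\cdots\otimes I,\qquad
\Lambda=\sum_{l=1}^L(I-P_l),\qquad |z|_\Lambda^2=\langle z,\Lambda z\rangle .
\]
Each column of $\Lambda$ has at most $\sum_lm_l$ nonzero entries. Its diagonal entries are at most $L$, and $\Lambda V=0$.

The $P_l$ are commuting orthogonal projections whose product is $P=VV^+$. Diagonalizing them together shows that $I-P\preceq\Lambda$. Define the norm $N(z)=|z|_p+|z|_\Lambda$. Since $|\cdot|_p\le|\cdot|_2$,
\begin{equation}\label{eq:decode}
\|V^+z\|\le\lambda|Pz|_p\le\lambda\big(|z|_p+|z-Pz|_2\big)\le\lambda N(z).
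\end{equation}

Let $\varphi$ satisfy $\varphi(0)=\varphi'(0)=0$ and $\varphi''(u)=(1+|u|)^{p-2}$. Integration gives $0\le\varphi(u)\le(1+|u|)^p\ln(1+|u|)$. The regularizer and its Bregman divergence are
\[
\Psi(z)=\frac1m\sum_j\varphi(z_j)+\frac12|z|_\Lambda^2,\qquad
W(z',z)=\Psi(z')-\Psi(z)-\langle\nabla\Psi(z),z'-z\rangle .
\]

\begin{lemma}\label{lem:convex}
For all $z$ and $z'$,
\[
W(z',z)\ge\frac{|z-z'|_p^2}{2(1+\max\{|z|_p,|z'|_p\})}+\frac12|z-z'|_\Lambda^2 .
\]
In particular, suppose that $r\ge1$, $W(z',z)\le r$ and $\min\{|z|_p,|z'|_p\}\le r$. Then $\max\{|z|_p,|z'|_p\}\le5r$.
\end{lemma}
\begin{proof}
For any $v$, H\"older's inequality gives
\[
|v|_p^2\le\Big(\frac1m\sum_jv_j^2(1+|z_j|)^{p-2}\Big)\,(1+|z|_p)^{2-p}.
\]
As $2-p\le1$, the second derivative of $\Psi$ at $z$ in direction $v$ is at least $|v|_p^2/(1+|z|_p)+|v|_\Lambda^2$. Integrating along the segment proves the first claim. For the second, $\ell=|z-z'|_p$ satisfies $\ell^2\le2r(2r+\ell)$, so $\ell\le4r$.
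\end{proof}

\begin{lemma}[Fast mirror steps]\label{lem:prox}
Let $B\ge1$ and $\xi\in(0,1)$. Suppose the minimizer $z^\circ$ of $\Phi(z)=\Psi(z)-\langle\theta,z\rangle$ satisfies $|z^\circ|_p\le B$ and $\Phi(z^\circ)\ge-B$. Then one can find $z$ with $N(z-z^\circ)\le\xi$ in time
\[
O\Big(BL\log(2B/\xi)\log(2m)\cdot m\sum_lm_l\Big).
\]
\end{lemma}
\begin{proof}
Start from $z=0$, and maintain the gradient $\zeta=\varphi'(z)+\Lambda z-\theta$. In each step, choose the $j$ that maximizes $|\zeta_j|$ and subtract $\zeta_j/(1+L)$ from $z_j$. This changes $O(\sum_lm_l)$ entries of $\zeta$. If the $|\zeta_j|$ are kept in a heap, a step costs $O(\log(2m)\sum_lm_l)$.

Since $\varphi''\le1$ and $\Lambda_{jj}\le L$, a step decreases $\Phi$ by at least $|\zeta|_\infty^2/(2m(1+L))$. In particular, every iterate has $W(z,z^\circ)=\Phi(z)-\Phi(z^\circ)\le B$. Lemma~\ref{lem:convex} then gives $|z|_p\le5B$.

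Put $v=z^\circ-z$. Using Lemma~\ref{lem:convex} again, together with $|v|_1\le|v|_p$,
\[
\Phi(z^\circ)-\Phi(z)=\langle\zeta,v\rangle+W(z^\circ,z)\ge-|\zeta|_\infty|v|_p+\frac{|v|_p^2}{12B}\ge-3B|\zeta|_\infty^2 .
\]
So each step multiplies the gap $\Phi(z)-\Phi(z^\circ)$ by at most $1-1/(6B(1+L)m)$. The gap starts at most $B$, and by Lemma~\ref{lem:convex} it is always at least $N(v)^2/(24B)$. Hence $O(BLm\log(2B/\xi))$ steps suffice.
\end{proof}

\subsection{Proof of the Descent Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
Put $z^*=Vy^*$, $a=C\lambda^s\log(2\lambda m)$ and $B=100a$.

\paragraph{The mirror map.}
For $p<2$, take $\Psi$ and $N$ from the previous subsection, and let $K=\{z:|z|_p\le B\}$. For $p\ge2$, take $\Psi(z)=|z|_2^p/p$, $N(z)=|z|_2$ and $K=\R^m$. In both cases $\|V^+z\|\le\lambda N(z)$, by \eqref{eq:decode} or directly.

We have $|z^*|_t\le\lambda$, $|z^*|_\infty\le\lambda m$ and $\Lambda z^*=0$. It follows that $2z^*\in K$ and $\Psi(z^*)\le\Psi(2z^*)\le a$.

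Let $\Psi_K^*(\theta)=\max_{z\in K}\{\langle\theta,z\rangle-\Psi(z)\}$, with maximizer $z(\theta)$, and let $N_*$ be the dual of $N$. Then
\begin{equation}\label{eq:smooth}
\Psi_K^*(\theta+w)\le\Psi_K^*(\theta)+\langle w,z(\theta)\rangle+2B\,N_*(w)^{s'} .
\end{equation}
For $p<2$, this holds because Lemma~\ref{lem:convex} makes $\Psi$ strongly convex on $K$ with respect to $N$, with modulus $1/(4B)$. For $p\ge2$, we have $\Psi_K^*(\theta)=|\theta|_2^{p'}/p'$. Its gradient $z(\theta)=|\theta|_2^{p'-2}\theta$ is H\"older continuous with exponent $p'-1$ and constant at most $2$.

\paragraph{The procedure.}
Set
\[
c=\frac1{200},\qquad \xi=\frac{c}{2\lambda H},\qquad
\eta=\Big(\frac{c}{4B}\Big)^{s-1}(\lambda H)^{-s},\qquad T=\Big\lceil\frac{a}{c\eta}\Big\rceil,\qquad\theta_0=0 .
\]
For $k=0,\dots,T-1$, do the following.
\begin{enumerate}
\item Compute an approximation $\wt z_k$ to $z_k=z(\theta_k)$. For $p\ge2$, use the exact formula. For $p<2$, run the method of Lemma~\ref{lem:prox} for its prescribed number of steps.
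\item Query the oracle at $y_k=V^+\wt z_k$ to obtain $\gamma_k$.
\item Let $w_k=m(V^+)^\top\gamma_k$, and set $\theta_{k+1}=\theta_k-\eta w_k$.
\end{enumerate}
Return the average $\bar y$ of the $y_k$. The stated costs follow. Note that $\langle w_k,z\rangle=\gamma_k^\top V^+z$ for all $z$, so $N_*(w_k)\le\lambda\|\gamma_k\|_*$.

\paragraph{Convergence.}
We analyze a modified process, which replaces $\wt z_k$ by $z_k$ whenever $N(\wt z_k-z_k)>\xi$. We show afterwards that replacements are unlikely. Write $h_k=h(y_k)$, and define
\[
\Pi_k=\Psi_K^*(\theta_k)-\langle\theta_k,z^*\rangle+\Psi(z^*)\ge0,\qquad\text{so that }\Pi_0\le a .
\]
By \eqref{eq:smooth},
\[
\Pi_{k+1}\le\Pi_k-\eta\langle w_k,z_k-z^*\rangle+2B\eta^{s'}N_*(w_k)^{s'} .
\]
Let $\E_k$ denote expectation given the past. Convexity of $h$ gives $\E_k\langle w_k,\wt z_k-z^*\rangle\ge h_k$. We also have
\[
\E_kN_*(w_k)^{s'}\le(\lambda H)^{s'}(1+h_k),\qquad \E_kN_*(w_k)\le\lambda H(1+h_k).
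\]
Our parameters satisfy $\xi\lambda H=2B\eta^{s'-1}(\lambda H)^{s'}=c/2$. Therefore
\begin{equation}\label{eq:drift}
\E_k\Pi_{k+1}\le\Pi_k-\eta h_k+c\eta(1+h_k)\le\Pi_k-\tfrac12\eta h_k+c\eta .
\end{equation}
Summing over $k$ gives $\E h(\bar y)\le2(a+c\eta T)/(\eta T)\le4c$. Hence $h(\bar y)\le1/10$ with probability at least $4/5$.

\paragraph{No replacements.}
Only the case $p<2$ needs an argument. By \eqref{eq:drift}, $\Pi_k+c\eta(T-k)$ is a nonnegative supermartingale, and it starts at most $3a$. By the maximal inequality, with probability at least $4/5$ we have $\Pi_k\le15a$ for all $k$. Assume this event.

Optimality of $z_k$ over $K$ gives $\langle\theta_k-\nabla\Psi(z_k),z_k-z^*\rangle\ge0$. Hence $W(z^*,z_k)\le\Pi_k\le15a$, and Lemma~\ref{lem:convex} gives $|z_k|_p\le75a<B$. Thus $z_k$ lies in the interior of $K$, and it minimizes $\Phi=\Psi-\langle\theta_k,\cdot\rangle$ over all of $\R^m$.

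Moreover, $2\langle\theta_k,z^*\rangle\le\Psi_K^*(\theta_k)+\Psi(2z^*)$. This gives
\[
-\Phi(z_k)=\Psi_K^*(\theta_k)\le2\Pi_k+\Psi(2z^*)\le31a\le B.
\]
So Lemma~\ref{lem:prox} applies at every step, and the modified process coincides with the real one. A union bound finishes the proof.
\end{proof}

\section{Removing the Overhead for $p\ge2$}

A grid is oversampled once in every block, and this is the source of $\Gamma$. For $p\ge2$ we replace the grid by a tree with no oversampling, on which the errors of the $q$ factors add rather than multiply.

Write $d_{\le i}=d_1\cdots d_i$. In a \emph{random tree}, every node at depth $i-1$ has $d_i$ children, for $i\in[q]$. Each child is labeled by an independent draw from $\mu_i$. The labels on the path to a leaf form a row index with law $\mu$. Let $S$ be the list of these $d$ indices, and define $f_S$ and $g_S$ as before.

\begin{lemma}[Tree gradients]\label{lem:tree}
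For $p\ge2$, random trees satisfy Lemma~\ref{lem:oracle} with $G=Cq\,d^{1/2-1/p}$. Both $f_S(x)$ and $g_S(x)$ can be computed in $\wt O(dD)$ time.
\end{lemma}
\begin{proof}
At each node of depth $i$, store the contraction of $x$ with the $i$ rows on its path. It is obtained from the parent's value in $O(d_i\cdots d_q)$ time, so level $i$ costs $O(dd_i)$. The leaves then hold $(Ux)_S$, and the transposed computation gives $g_S(x)$. Unbiasedness is clear.

For the moment bound, change basis in each factor so that $\|\cdot\|$ and $\|\cdot\|_*$ are Euclidean. For a node $v$ of depth $i$, let $\E_v$ denote expectation over $j\sim\mu$, given that $j$ begins with the labels of the path to $v$. Put $Y_v=\E_v[\rho_ju_j]$. Then $Y_v$ is the tensor product of two vectors.

The first is a row of the product of the first $i$ factors. By \eqref{eq:sup}, its norm is at most $(ed_{\le i})^{1/2}$. The second is an average of rows of the remaining factors, weighted by $\rho$. By H\"older's inequality and \eqref{eq:sup}, its norm is at most $(ed/d_{\le i})^{1/2-1/p}(\E_v|\rho_j|^{p'})^{1/p'}$. Hence
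\[
\big(\E\|Y_v\|_2^{p'}\big)^{1/p'}\le Cd^{1/2-1/p}\,d_{\le i}^{1/p}\,f(x)^{1/p'} .
\]
Now telescope over the levels:
\[
\frac1p\,g_S(x)=Y_{\mathrm{root}}+\sum_{i=1}^q\frac1{d_{\le i}}\sum_{v\text{ of depth }i}\big(Y_v-Y_{\mathrm{parent}(v)}\big).
\]
Given the higher levels, the terms at depth $i$ are independent and centered. For such vectors in a Hilbert space, $\E\|\sum_vX_v\|_2^{p'}\le C\sum_v\E\|X_v\|_2^{p'}$, by symmetrization and $p'\le2$. Averaging over level $i$ therefore gains a factor $d_{\le i}^{-1/p}$. Each of the $q+1$ summands has $L_{p'}$ norm at most $Cd^{1/2-1/p}f(x)^{1/p'}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We run Algorithm~\ref{alg:main} with one block per factor, with $J=\wt O(1)$ and $\wt O(1)$ rounds, and with three changes.

\paragraph{Gradients.}
Use random trees in $f_S$ and $g_S$. Lemma~\ref{lem:compare} and the analysis of a round use these estimators only through Lemma~\ref{lem:oracle}. They therefore remain valid, now with $H^s=\wt O(Q/d)$.

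\paragraph{The regularizer.}
For $V$, use a grid with $m_i=\lceil Cq^2d_i\log(2qd_i)\rceil$. By the matrix Chernoff bound \cite{tro12}, with probability $9/10$ every factor has distortion at most $1+1/q$. The grid is then $e$-good, so we take $\lambda=e$. Also $\log m=\wt O(1)$.

This grid is too large to write down, but we never need to. Let $\Sigma=\bigotimes_i(V_i^\top V_i/m_i)$. In \textsc{Descend} we have $w_k=V\Sigma^{-1}\gamma_k$, and $z_k$ is a scalar multiple of $\theta_k$. So all these vectors have the form $Vy$, and we store only $y$. Since $|Vy|_2^2=y^\top\Sigma y$, an iteration costs $\wt O(dD)$. The factors of $\Sigma^{-1}$ cost $\wt O(D^\omega)$ per trial.

\paragraph{The starting point.}
Draw a grid $S$ of the kind just described. In every factor except one of largest width, keep only a barycentric spanner \cite{ak08}. This is a set of $d_i$ sampled rows, of which every sampled row is a combination with coefficients in $[-2,2]$.

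To find one, run Gram--Schmidt, always taking the row with the largest residual. In the resulting basis, the $k$-th coordinate of every row is bounded by the $k$-th pivot. So the chosen rows have determinant within a factor $d_i!$ of the largest possible. While some row has a coefficient exceeding $2$ in absolute value, swap it in. This at least doubles the determinant, and it changes the coefficient matrix by a rank-one update. There are $O(d_i\log 2d_i)$ swaps, so the total cost is $\wt O(d_i^3)$. This is $\wt O(dD)$, because $d_iD\le d$.

The resulting subgrid $S'$ has $\wt O(d)$ points. Its least squares solution $x$ costs $\wt O(D^\omega+dD)$ to compute. If $S$ is $e$-good, then $y=x-x^*$ satisfies, by \eqref{eq:tensor} with $r=\infty$,
\[
\|y\|\le e\|Uy\|_{L_\infty(S)}\le e2^qd\,\|Uy\|_{L_\infty(S')}\le e2^qd\sqrt m\,\big(mf_S(x^*)\big)^{1/p}.
\]
With probability at least $4/5$, the grid is $e$-good and $f_S(x^*)\le10f^*$. In that case $f(x)\le2^{\wt O(1)}f^*$, so $\wt O(1)$ rounds suffice.

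Altogether there are $\wt O(Q/d)$ evaluations. Each reads $\wt O(d)$ entries of $b$ and takes $\wt O(dD)$ time.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

The hard instances for active regression \cite{cd21,ppp21,mmwy22,wy23} use biased coins for $p\le2$ and a planted entry for $p>2$. We check that both can be given Kronecker form.

\begin{proposition}
Fix $p\ge 1$ and $q$, and let $\eps$ be sufficiently small. For all $d_1,\dots,d_q$, there are factors of these widths on which any algorithm that achieves \eqref{eq:goal} with probability $9/10$ reads $\Omega(Q)$ entries of $b$ in the worst case. For $p\le2$, the constants do not depend on $q$.
\end{proposition}
\begin{proof}
Suppose $p\le2$. Take $A=I_{d_1}\otimes\cdots\otimes(I_{d_q}\otimes\mathbf 1_r)=I_d\otimes\mathbf 1_r$, with $r$ very large. Choose $\sigma\in\{\pm1\}^d$ uniformly. Fill the $k$-th group of $r$ entries of $b$ with independent signs of mean $\gamma\sigma_k$, where $\gamma=C\eps^{\nu/2}$.

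With probability $0.99$, every empirical mean is within $\gamma/2$ of its expectation. The average cost of group $k$ is then at least $1$ whenever $\sigma_kx_k\le0$. Its minimum is $1-\Omega(\gamma)$ for $p=1$, and $1-\Omega(\gamma^2)$ for $p>1$. For large $C$, a $(1+\eps)$-approximation thus reveals $99\%$ of the signs $\sigma_k$. This requires $\Omega(d)$ bits of information about $\sigma$, and each query gives $O(\gamma^2)$ bits. So $\Omega(d/\gamma^2)=\Omega(Q)$ queries are needed.

Suppose $p>2$. Independent random unit vectors in $\R^{d_i}$ satisfy $\E|a^\top a'|^p\le Cd_i^{-p/2}$. By Markov's inequality, there are $\Omega(d_i^{p/2})$ unit vectors such that $\sum_{a'}|a^\top a'|^p\le C$ for each $a$ among them. Use them as the rows of $A_i$. Put $\tau=4p\eps$, and repeat each row of $A_q$ exactly $r=\lfloor\tau^{1-p}/(2C^q)\rfloor$ times. Then $A$ has $n=\Omega(Q)$ rows.

Let $b=e_j$, and let $a_j$ be the $j$-th row of $A$. Then
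\[
f(\tau a_j)\le(1-\tau)^p+rC^q\tau^p\le1-\tau/2<(1+\eps)^{-p},
\]
so an output with $Ax=0$ is incorrect. On $b=0$, however, the output must satisfy $Ax=0$. For uniformly random $j$, an algorithm that makes at most $n/10$ queries distinguishes these two inputs with probability at most $1/10$. It therefore fails on one of them.
\end{proof}

Some dependence on $D$ is also needed. Let $A_i=\left(\begin{smallmatrix}I&-M\\0&I\end{smallmatrix}\right)$, and let the other factors be identity matrices. The optimum is zero, so any approximation must output $A^{-1}b$. This computes the product of $M$ with an arbitrary matrix of $d/d_i$ columns. For $p=2$ and constant $\eps$, the term $\MV$ in Theorem~\ref{thm:main} therefore cannot be lowered without a faster algorithm for matrix multiplication.

\begin{thebibliography}{99}
\small
\bibitem{ags24} S.~Apers, S.~Gribling, and A.~Sidford. On computing approximate Lewis weights. arXiv:2404.02881, 2024.
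\bibitem{ak08} B.~Awerbuch and R.~Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. Syst. Sci.}, 74, 2008.
\bibitem{be65} B.~von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.}, 36, 1965.
\bibitem{bcl94} K.~Ball, E.~Carlen, and E.~Lieb. Sharp uniform convexity and smoothness inequalities for trace norms. \emph{Invent. Math.}, 115, 1994.
\bibitem{bs06} E.~Ben-Sasson and M.~Sudan. Robust locally testable codes and products of codes. \emph{Random Structures \& Algorithms}, 28, 2006.
\bibitem{cd21} X.~Chen and M.~Derezi\'nski. Query complexity of least absolute deviation regression via robust uniform convergence. \emph{COLT}, 2021.
\bibitem{cp19} X.~Chen and E.~Price. Active regression via linear-sample sparsification. \emph{COLT}, 2019.
\bibitem{ckl13} H.~Y. Cheung, T.~C. Kwok, and L.~C. Lau. Fast matrix rank algorithms and applications. \emph{J. ACM}, 60, 2013.
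\bibitem{clm15} M.~B. Cohen, Y.~T. Lee, C.~Musco, C.~Musco, R.~Peng, and A.~Sidford. Uniform sampling for matrix approximation. \emph{ITCS}, 2015.
\bibitem{cp15} M.~B. Cohen and R.~Peng. $\ell_p$ row sampling by Lewis weights. \emph{STOC}, 2015. arXiv:1412.0588.
\bibitem{djssw19} H.~Diao, R.~Jayaram, Z.~Song, W.~Sun, and D.~P. Woodruff. Optimal sketching for Kronecker product regression and low rank approximation. \emph{NeurIPS}, 2019. arXiv:1909.13384.
\bibitem{dssw18} H.~Diao, Z.~Song, W.~Sun, and D.~P. Woodruff. Sketching for Kronecker product regression and P-splines. \emph{AISTATS}, 2018.
\bibitem{dls18} D.~Durfee, K.~A. Lai, and S.~Sawlani. $\ell_1$ regression using Lewis weights preconditioning and stochastic gradient descent. \emph{COLT}, 2018.
\bibitem{ffg22} M.~Fahrbach, G.~Fu, and M.~Ghadiri. Subquadratic Kronecker regression with applications to tensor decomposition. \emph{NeurIPS}, 2022. arXiv:2209.04876.
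\bibitem{lee16} Y.~T. Lee. \emph{Faster Algorithms for Convex and Combinatorial Optimization}. PhD thesis, MIT, 2016.
\bibitem{lm20} G.~Lugosi and S.~Mendelson. Risk minimization by median-of-means tournaments. \emph{J. Eur. Math. Soc.}, 22, 2020.
\bibitem{mmwy22} C.~Musco, C.~Musco, D.~P. Woodruff, and T.~Yasuda. Active linear regression for $\ell_p$ norms and beyond. \emph{FOCS}, 2022. arXiv:2111.04888.
\bibitem{nes09} Y.~Nesterov. Primal-dual subgradient methods for convex problems. \emph{Math. Program.}, 120, 2009.
\bibitem{nsl15} J.~Nutini, M.~Schmidt, I.~Laradji, M.~Friedlander, and H.~Koepke. Coordinate descent converges faster with the Gauss-Southwell rule than random selection. \emph{ICML}, 2015.
\bibitem{ppp21} A.~Parulekar, A.~Parulekar, and E.~Price. $L_1$ regression with Lewis weights subsampling. \emph{RANDOM}, 2021.
\bibitem{tro12} J.~A. Tropp. User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.}, 12, 2012.
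\bibitem{vyb22} N.~M. Vural, L.~Yu, K.~Balasubramanian, S.~Volgushev, and M.~A. Erdogdu. Mirror descent strikes again: optimal stochastic convex optimization under infinite noise variance. \emph{COLT}, 2022.
\bibitem{wy23} D.~P. Woodruff and T.~Yasuda. New subset selection algorithms for low rank approximation: offline and online. \emph{STOC}, 2023. arXiv:2304.09217.
\end{thebibliography}

\end{document}
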